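\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BJ}{\mathbf{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lom}{\mathcal{L}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\av}[1]{\langle #1\rangle_T}

\title[Food chains stabilized by space]{Asynchronous noise and dispersal stabilize Lotka-Volterra food chains without self-limitation}
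\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Lotka-Volterra food chains in which no species limits its own growth. The species disperse between finitely many identical patches and are subject to environmental white noise. In a single patch such a chain collapses: all densities are close to zero almost all of the time. We prove that space reverses this conclusion, as ecologists have argued since Nicholson and Huffaker. A chain of even length with a positive persistence index converges to a unique positive stationary distribution on every connected landscape with enough patches. The number of patches needed does not depend on the geometry, and dispersal may be arbitrarily slow. When the noise is weak, two patches suffice, and this remains true for a class of food webs.

For one predator and one prey we find the threshold. There is a number $R$, the mean ratio between the sizes of consecutive large outbreaks, such that the system persists if $R<1$ and collapses if $R>1$. We show that $R>1$ when dispersal is too fast or the environment is too synchronous.
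\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the oldest puzzles of ecology is that predators and prey which live together in nature tend to eliminate each other in a well mixed culture \cite{G34}. Nicholson \cite{N33} proposed that the explanation is spatial. Each local population goes through violent cycles, but the cycles in different places are out of phase, and migrants refill the places that have been emptied. The experiments of Huffaker \cite{H58} made this idea a standard part of the subject. When the patches are identical and only the weather tells them apart, its theoretical support has come from simulations and approximations \cite{C81,R88,BH04,ASS07}. In this paper we prove it for Lotka-Volterra food chains. For one predator and one prey we also determine when it fails.

The local dynamics is Volterra's food chain
\begin{equation}\label{e:det}
\dot x_i=x_i\big(r_i+(Ax)_i\big),\qquad i=1,\dots,n.
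\end{equation}
The prey has growth rate $r_1=a_{10}>0$, and predator $i\ge2$ has $r_i=-a_{i0}<0$. The only nonzero entries of $A$ are $A_{i,i-1}=a_{i,i-1}>0$ and $A_{i,i+1}=-a_{i,i+1}<0$. In particular, no species has intraspecific competition. More generally, we call $(r,A)$ a \emph{Volterra web} if $r\in\R^n$ and there are $c_i>0$ with $c_iA_{ij}=-c_jA_{ji}$ for all $i,j$. Every chain is a Volterra web. A Volterra web with a positive equilibrium has a conserved quantity, so it is only neutrally stable.

Gard and Hallam \cite{GH79} found the persistence criterion for the deterministic chain. Hening and Nguyen \cite{HN18a} found it under white noise, provided that the prey equation contains a term $-a_{11}x_1^2$ with $a_{11}>0$. They left the case $a_{11}=0$ open and expected it to show neither persistence nor extinction. They also asked for a theory with dispersal, and stressed the role of spatially correlated noise (the Moran effect). It turns out that these three questions belong together.

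A \emph{landscape} is a set of patches $k=1,\dots,N$ with symmetric weights $w_{kl}\ge0$, $w_{kk}=0$, such that $\sum_lw_{kl}\le1$ and the graph $\{w_{kl}>0\}$ is connected. Put $(Lf)_k=\sum_lw_{kl}(f_l-f_k)$. The density $X_{ik}$ of species $i$ in patch $k$ satisfies
\begin{equation}\label{e:stoc}
dX_{ik}=\Big[X_{ik}\Big(r_i+\sum_jA_{ij}X_{jk}\Big)+d_i\sum_lw_{kl}(X_{il}-X_{ik})\Big]dt+X_{ik}\,dE_{ik}.
\end{equation}
The dispersal rates $d_i$ are positive. The noise $\BE=(E_{ik})$ is a Brownian motion with a positive definite covariance matrix $\Sigma$, and $\Var E_{ik}(1)=\sigma_i^2$ in every patch. We write $\BX=(X_{ik})$ and $\OO=(0,\infty)^{nN}$. A bar denotes an average over the patches.

Let $\tilde r_i=r_i-\sigma_i^2/2$. For a chain, define $p_i=0$ for even $i$, $p_1=1$, and $p_{i+2}=p_ia_{i,i+1}/a_{i+2,i+1}$ for odd $i$. The \emph{persistence index} is
\[
\tilde\kappa=p\cdot\tilde r .
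\]
This is the constant $\tilde\kappa(n)$ of \cite{HN18a} evaluated at $a_{11}=0$. For even $n$ the weights are such that
\begin{equation}\label{e:p}
p\cdot Ax=-\gamma x_n,\qquad\text{where }\gamma=p_{n-1}a_{n-1,n}.
\end{equation}

\begin{deff}
The process $\BX$ is \textbf{strongly stochastically persistent} if it has a unique invariant probability measure $\pi$ on $\OO$, and the law of $\BX(t)$ converges to $\pi$ in total variation for every $\BX(0)\in\OO$.
\end{deff}

\begin{deff}
The process $\BX$ \textbf{collapses} if for all $\bx\in\OO$ and $\eps>0$
\[
\lim_{T\to\infty}\frac1T\int_0^T\PP_\bx\{|\BX(t)|>\eps\}\,dt=0 .
\]
\end{deff}

Our main result is the following.

\begin{thm}\label{t:chain}
Consider a food chain with $n$ even and $\tilde\kappa>0$.
\begin{itemize}
\item[(i)] If $N=1$, then $\BX$ collapses. Nevertheless, for $\BX(0)\in\OO$, almost surely
\[
\liminf_{t\to\infty}\frac1t\int_0^tX_{n1}(s)\,ds\ge\frac{\tilde\kappa}{\gamma}\qquad\text{and}\qquad\limsup_{t\to\infty}X_{n1}(t)=\infty .
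\]
\item[(ii)] Let $\theta,d^*>0$. There is a number $N_0$, depending only on $(a_{ij})$, $(\sigma_i)$, $\theta$ and $d^*$, with the following property. If $N\ge N_0$, $\Sigma\ge\theta I$ and $\max_id_i\le d^*$, then $\BX$ is strongly stochastically persistent, whatever the landscape.
\item[(iii)] Add the term $-a_{11}X_{1k}^2\,dt$ to the prey equations. In the settings of both (i) and (ii), the chain is strongly stochastically persistent for small $a_{11}>0$. Let $\pi_{a_{11}}$ be its invariant measure. In the setting of (i), $\pi_{a_{11}}$ converges weakly to the point mass $\delta_0$ as $a_{11}\downarrow0$. In the setting of (ii), there is $\eta>0$ such that $\pi_{a_{11}}\{\bar x_n>\eta\}\ge\eta$ for all small $a_{11}$.
\end{itemize}
\end{thm}

\begin{rmk}
Part (iii) shows that the effect is not confined to the value $a_{11}=0$. Raising the carrying capacity $a_{10}/a_{11}$ drives a single patch to collapse, which is a stochastic paradox of enrichment. It does not do so to a large landscape. Compare the deterministic mechanism proposed in \cite{J95}.
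\end{rmk}

\begin{rmk}
The parity assumption cannot be dropped. For odd $n$ one has $p\cdot Ax=0$. If $\tilde\kappa>0$, then $\sum_{i,k}p_i\ln X_{ik}$ grows at least linearly on every landscape, by \eqref{e:Y} and \eqref{e:D} below.
\end{rmk}

For weak noise the landscape can be as small as possible.

\begin{thm}\label{t:web}
Let $(r,A)$ be a Volterra web with $A$ invertible and $x^*=-A^{-1}r$ positive. Assume that $x^*$ is not a convex combination of equilibria of \eqref{e:det} lying on $\partial\R_+^n$. Fix a landscape with $N\ge2$, the dispersal rates and $\Sigma$, and replace $\BE$ by $\eps\BE$. Then $\BX$ is strongly stochastically persistent for all small $\eps>0$. The stationary mean of $\bar\BX$ is $x^*+O(\eps^2)$.
\end{thm}

\begin{rmk}
The convex hull condition is a form of the classical permanence condition for dissipative Lotka-Volterra equations \cite{J87,HS98}. It holds for every chain with $n$ even and $p\cdot r>0$, because the apex predator is absent from all boundary equilibria.
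\end{rmk}

For $n=2$ we can locate the boundary between persistence and collapse. Choose units in which $a_{12}=a_{21}=1$, and suppose $\tilde r_1>0$. Each species on its own follows a linear equation:
\begin{equation}\label{e:lin}
\begin{aligned}
d\tilde u_k&=\big(a_{10}\tilde u_k+d_1(L\tilde u)_k\big)dt+\tilde u_k\,dE_{1k},\\
d\tilde v_k&=\big(-a_{20}\tilde v_k+d_2(L\tilde v)_k\big)dt+\tilde v_k\,dE_{2k}.
\end{aligned}
\end{equation}
Let $\lambda_1>0$ and $-\lambda_2<0$ be the almost sure exponential growth rates of $\tilde u$ and $\tilde v$. We will see that the equation
\begin{equation}\label{e:z}
dz_k=\big(z_k(a_{10}-\max_lz_l)+d_1(Lz)_k\big)dt+z_k\,dE_{1k}
\end{equation}
has a unique invariant probability measure $\nu$ on $(0,\infty)^N$. Define
\begin{equation}\label{e:R}
R=\frac{\lambda_2}{\lambda_1^2}\int\big(\max_kz_k\big)\,\E\Big[\int_0^\infty\min_k\tilde v_k(t)\,dt\ \Big|\ \tilde v(0)=z\Big]\,\nu(dz).
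\end{equation}

\begin{thm}\label{t:sharp}
Let $n=2$ and $\tilde r_1>0$.
\begin{itemize}
\item[(i)] If $R<1$, then $\BX$ is strongly stochastically persistent.
\item[(ii)] If $R>1$, then $\BX$ collapses.
\item[(iii)] With the other parameters fixed, $R>1$ if $\min(d_1,d_2)$ is large enough. The same is true if the correlation of $E_{ik}$ and $E_{il}$ is close enough to $1$ for all $i,k,l$.
\end{itemize}
\end{thm}

\begin{rmk}
The maximum and minimum in \eqref{e:R} express the mechanism. During a large outbreak, the logarithm of the predator density rises at the rate of the \emph{richest} patch. The logarithm of the prey density then falls at the rate of the \emph{safest} patch. Asynchrony therefore makes the next outbreak smaller. For $N=1$ this benefit disappears, and $R=a_{10}(a_{20}+\sigma_2^2/2)/\big(a_{20}(a_{10}-\sigma_1^2/2)\big)>1$.
\end{rmk}

The theory of stochastic persistence \cite{SBA11,HN18b,B18} is based on invasion rates, and it assumes a Lyapunov function that keeps the densities from becoming large. The sharp results that we know of all use self-limitation to obtain such a function. These include the results for chains \cite{HN18a,BBN22}, for one species in a patchy habitat \cite{HNY18}, and for Volterra-Lyapunov stable webs \cite{RO26}. No such function exists for \eqref{e:stoc}, since the prey alone grows without bound. Moreover, the invasion criterion gives the wrong answer here. In Theorem~\ref{t:sharp} the only boundary invariant measure is $\delta_0$, and the prey invades it on both sides of the threshold.

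For two species in one patch, the destabilizing effect of noise goes back to \cite{AHS79,KK01} for white noise and to \cite{T06,HS19} for telegraph noise. The work closest to our persistence results is by Abta, Schiffer and Shnerb \cite{ASS07}. Using simulations and a model of coupled oscillators, they predicted that two noisy Lotka-Volterra patches are stabilized at intermediate migration rates. To our knowledge, the persistence statements above are the first rigorous ones of this kind, and the threshold \eqref{e:R} is new.

\section{Mathematical framework}

Multiplying $X_{ik}$ by $c_i$ changes neither the dispersal terms nor the noise terms. We therefore assume from now on that $A^\top=-A$. We also assume that $A$ is invertible and $x^*=-A^{-1}r$ is positive.

These last two properties hold for a chain with $n$ even and $p\cdot r>0$, and hence when $\tilde\kappa>0$. The odd rows of $Ax=0$ force the even coordinates of $x$ to vanish, and the even rows do the same for the odd coordinates. Next, $x_n^*=p\cdot r/\gamma>0$ by \eqref{e:p}. Rows $n,n-1,\dots,2$ of $r+Ax^*=0$ then give $x^*_{n-1}>0,\dots,x_1^*>0$.

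Let $\BX_k,\BE_k\in\R^n$ be the vectors of densities and noises in patch $k$. Let $M_k=\sum_iX_{ik}$ be the biomass in patch $k$, and let $M$ be the average of the $M_k$. By skew-symmetry,
\begin{equation}\label{e:M}
dM=r\cdot\bar\BX\,dt+\frac1N\sum_k\BX_k\cdot d\BE_k .
\end{equation}
On $\OO$ put $Y_{ik}=\ln X_{ik}$. Then
\begin{equation}\label{e:Y}
d\BY_k=(\tilde r+A\BX_k+\BJ_k)\,dt+d\BE_k,\qquad J_{ik}=d_i\sum_lw_{kl}\Big(\frac{X_{il}}{X_{ik}}-1\Big)\ge-d_i .
\end{equation}
The average $D=\bar\BJ$ has nonnegative coordinates
\begin{equation}\label{e:D}
D_i=\frac{d_i}{2N}\sum_{k,l}w_{kl}\Big(\frac{X_{il}}{X_{ik}}+\frac{X_{ik}}{X_{il}}-2\Big).
\end{equation}
If $s=y+y^{-1}-2$, then $(\ln y)^2\le s$ and $|y-1|\le s+\sqrt s$. Since the landscape is connected,
\begin{equation}\label{e:ratio}
|Y_{ik}-Y_{il}|^2\le C|D|,\qquad|J_{ik}|\le C\big(|D|+|D|^{1/2}\big).
\end{equation}
Here and below, $C$ and $c$ are positive constants. They may depend on the landscape unless we say otherwise.

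We use the following standard facts; see \cite[Chapters 3 and 4]{K12} and \cite{B78}. Consider a nonexplosive diffusion on $(0,\infty)^m$ with locally Lipschitz coefficients and a positive definite diffusion matrix.
\begin{itemize}
\item[(F1)] It has an invariant probability measure if some nonnegative proper $C^2$ function $W$ satisfies $\Lom W\le-c$ outside a compact set, where $\Lom$ is the generator.
\item[(F2)] If it has an invariant probability measure, then this measure is unique and the ergodic theorem holds. Every ball has a finite mean hitting time. The transition probabilities converge to the invariant measure in total variation, uniformly for initial points in compact sets.
\end{itemize}
The uniformity follows from Dini's theorem, since transition probabilities are continuous in total variation.

\begin{lm}\label{l:basic}
\begin{itemize}
\item[(a)] For each $\bx\in\R_+^{nN}$, equation \eqref{e:stoc} has a unique global nonnegative solution. It depends continuously on $\bx$ and on the coefficients. A species absent from all patches stays absent. A species present in some patch is present in all patches at all positive times.
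\item[(b)] For $q\in\R$ and $\bx\ne0$, we have $\E_\bx\sup_{t\le1}M(t)^q\le C_qM(\bx)^q$. The constant depends only on $q$, $r$ and an upper bound for the $\sigma_i$.
\item[(c)] Suppose that an invariant probability measure charges the set where every species is present somewhere. Then $\BX$ is strongly stochastically persistent. For a chain it is enough that the measure charges $\{\bar x_n>0\}$.
\end{itemize}
\end{lm}

\begin{proof}
The processes $e^{-E_{ik}}X_{ik}$ solve a random ordinary differential equation with a locally Lipschitz right side. Variation of constants gives the assertions about positivity. By \eqref{e:M}, the drift and the quadratic variation rate of $\ln M$ are bounded. This excludes explosion and proves (a) and (b).

For $S\subset\{1,\dots,n\}$ let $\Omega_S$ be the set of states in which exactly the species in $S$ are present. These sets are invariant, so the restriction of an invariant measure to each of them is invariant. By (a), the restriction to $\Omega_{\{1,\dots,n\}}$ is carried by $\OO$, and (F2) applies. In a chain, if $j\in S$, $j\ge2$ and $j-1\notin S$, then $\bar X_j(t)\to0$ almost surely on $\Omega_S$. Such an $\Omega_S$ carries no invariant probability measure. Thus $n\in S$ forces $S=\{1,\dots,n\}$.
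\end{proof}

\begin{lm}\label{l:zero}
Let $\BX$ be stationary. Suppose $dg(\BX)=f(\BX)\,dt+dW$, where $f(\BX)$ is integrable and $W$ is a multiple of a Brownian motion. Then $\E f(\BX)=0$.
\end{lm}

\begin{proof}
By Birkhoff's theorem, $g(\BX(t))/t$ converges almost surely to a variable with mean $\E f(\BX)$. By stationarity it tends to $0$ in probability.
\end{proof}

Following Hastings \cite{H78}, we average Volterra's first integral over the patches:
\[
H(\bx)=\frac1N\sum_{i,k}\Big(x_{ik}-x_i^*-x_i^*\ln\frac{x_{ik}}{x_i^*}\Big)\ge0 .
\]
Note that $M+|\bar\BY|\le C(1+H)$. Since $r=-Ax^*$, we have $x^*\cdot r=0$ and $x^*\cdot A\bar\BX=r\cdot\bar\BX$. Equations \eqref{e:M} and \eqref{e:Y} now give
\begin{equation}\label{e:LH}
\Lom H=\beta-x^*\cdot D,\qquad\beta=\frac12\sum_ix_i^*\sigma_i^2 .
\end{equation}
Thus noise raises $H$ at a constant rate, and only differences between patches can lower it.

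For a fixed initial point $\bx\in\OO$ we write
\[
\Pi_T=\frac1T\int_0^T\PP_\bx\{\BX(t)\in\cdot\}\,dt,\qquad\av f=\int f\,d\Pi_T .
\]

\begin{lm}\label{l:energy}
For $\bx\in\OO$ and every bounded stopping time $\tau$,
\begin{gather}
\E_\bx H(\BX(\tau))+\E_\bx\int_0^\tau x^*\cdot D\,dt\le H(\bx)+\beta\,\E_\bx\tau,\label{e:energy}\\
\E_\bx\int_0^\tau M\,dt\le C\big(1+H(\bx)+\E_\bx\tau\big).\label{e:intM}
\end{gather}
Moreover,
\begin{equation}\label{e:means}
\limsup_{T\to\infty}x^*\cdot\av D\le\beta,\qquad\limsup_{T\to\infty}\big|\av{\bar\BX}-x^*\big|\le C\max_i\sigma_i^2,
\end{equation}
where $C$ depends only on $(r,A)$. The family $(\Pi_T)_{T\ge1}$ is tight on $\R_+^{nN}$. Its limit points as $T\to\infty$ are invariant and have finite means.
\end{lm}

\begin{proof}
Localization and Fatou's lemma turn \eqref{e:LH} into \eqref{e:energy}, which gives the first bound in \eqref{e:means}. Averaging \eqref{e:Y} over the patches yields
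\begin{equation}\label{e:avY}
\E\bar\BY(\tau)-\bar\BY(0)=\tilde r\,\E\tau+A\,\E\int_0^\tau\bar\BX\,dt+\E\int_0^\tau D\,dt .
\end{equation}
All terms are finite by \eqref{e:energy}. Multiplying by $A^{-1}$ proves \eqref{e:intM}.

Now take $\tau=T$ and put $g_T=\av D+(\bar\BY(0)-\E\bar\BY(T))/T$. Then \eqref{e:avY} reads
\[
A\big(\av{\bar\BX}-x^*\big)=(r-\tilde r)-g_T .
\]
By Jensen's inequality and \eqref{e:energy},
\begin{equation}\label{e:log}
\E\bar Y_i(T)\le\ln\E M(T)\le\ln(1+T)+C .
\end{equation}
Hence every coordinate of $g_T$ has a nonnegative lower limit. Since $-x^*\cdot\bar\BY\le H+C$, inequality \eqref{e:energy} also gives $\limsup x^*\cdot g_T\le\beta$. This proves the second bound in \eqref{e:means}. The last assertions follow from that bound and the Krylov-Bogolyubov argument.
\end{proof}

Bounded means do not imply persistence. All of the mean can be carried by rare, enormous outbreaks, and this is what happens in one patch. The next section shows how space prevents it.

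\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:chain} (i)]
We show that $\delta_0$ is the only invariant probability measure with a finite mean. Collapse then follows from Lemma~\ref{l:energy}.

Suppose there is another one. After restricting and normalizing, we may assume that it is carried by some $\Omega_S$ with $S\ne\emptyset$. Let $m$ be its mean. Lemma~\ref{l:zero} gives $\tilde r_i+(Am)_i=0$ for $i\in S$. Hence $\tilde r\cdot m=0$ by skew-symmetry. By Lemma~\ref{l:basic}(b), the stochastic integral in \eqref{e:M} is a martingale, so stationarity gives $r\cdot m=0$. Subtracting, we get $\sum_i\sigma_i^2m_i=0$, a contradiction.

Next, \eqref{e:energy} and Lemma~\ref{l:basic}(b) give $\E\sup_{[j,j+1]}M\le C(1+j)$. By the Borel-Cantelli lemma, $M(t)\le t^3$ for all large $t$. By \eqref{e:p},
\[
p\cdot\BY_1(t)=p\cdot\BY_1(0)+\tilde\kappa t-\gamma\int_0^tX_{n1}\,ds+p\cdot\BE_1(t),
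\]
and the bound on the time average follows. By collapse, the fraction of $[0,t]$ on which $X_{n1}>\eps$ tends to zero in probability. On the event that $X_{n1}$ is bounded, its time average would thus have lower limit zero. That event is therefore null.
\end{proof}

The key to part (ii) is that a large landscape always contains a refuge. The estimate is uniform in the initial state, so it holds during outbreaks of any size.

\begin{lm}\label{l:refuge}
Assume $\Sigma\ge\theta I$ and $d_i\le d^*$. There are numbers $\delta_N\to0$, depending only on $N$, $r$, $(\sigma_i)$, $\theta$ and $d^*$, such that
\[
\E_\bx\min_k\int_0^1M_k(t)\,dt\le\delta_NM(\bx)\qquad\text{for all }\bx\in\OO.
\]
\end{lm}

\begin{proof}
In this proof the constants depend only on $r$, $(\sigma_i)$, $\theta$ and $d^*$. Let $\sigma_0^2=\theta/n$. Since $\Sigma\ge\theta I$, we may assume that $E_{ik}=\sigma_0B_k+E'_{ik}$. Here $B_1,\dots,B_N$ are independent standard Brownian motions, and $\BE'$ is a Brownian motion independent of them. Let $\mathbf M=(M_k)_k$ and $Q=(\max_i|r_i|)I+d^*w$. The interaction terms cancel in each patch, so
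\[
dM_k=b_k\,dt+\sigma_0M_k\,dB_k+\BX_k\cdot d\BE'_k,\qquad\text{with }b_k\le(Q\mathbf M)_k .
\]

For $\Lambda\ge1$ define
\[
G_k=\{|\sigma_0B_k(t)+\Lambda t|\le1\text{ for all }t\le1\}.
\]
These events are independent and have a common probability $q=q(\Lambda)>0$.

Fix $k$. Put $e_k(t)=\exp(\sigma_0B_k(t)-\sigma_0^2t/2)$ and $f_l(t)=\E[M_l(t)\mid B_k]$, where we condition on the whole path of $B_k$. By It\^o's formula,
\[
d(M_k/e_k)=e_k^{-1}\big(b_k\,dt+\BX_k\cdot d\BE_k'\big).
\]
Square integrable stochastic integrals with respect to $\BE'$ and to $B_l$, $l\ne k$, have mean zero given $B_k$. On $G_k$ we have $e_k(t)/e_k(s)\le e^{2-\Lambda(t-s)}$ for $s\le t\le1$. Therefore, on $G_k$,
\begin{align}
f_k(t)&\le e^{2-\Lambda t}M_k(0)+\int_0^te^{2-\Lambda(t-s)}(Qf(s))_k\,ds,\label{e:fk}\\
f_l(t)&\le M_l(0)+\int_0^t(Qf(s))_l\,ds,\qquad l\ne k.\notag
\end{align}
Gronwall's inequality gives $f(t)\le F:=e^2\exp(e^2Q)\mathbf M(0)$ componentwise for $t\le1$. The vector $F$ is deterministic and does not depend on $k$. Substituting it in \eqref{e:fk}, we obtain
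\[
\E\Big[\1_{G_k}\int_0^1M_k\,dt\Big]\le\frac{qe^2}{\Lambda}\big(M_k(0)+(QF)_k\big).
\]
The column sums of $Q$ are bounded. Hence the average of the right side over $k$ is at most $CqM(\bx)/\Lambda$.

Let $\zeta=\sum_k\1_{G_k}$. On $\{\zeta\ge qN/2\}$, bound the minimum by $\frac2{qN}\sum_k\1_{G_k}\int_0^1M_k\,dt$. The complementary event has probability at most $4/(qN)$. On it, bound the minimum by $\int_0^1M\,dt$, and use the Cauchy-Schwarz inequality and Lemma~\ref{l:basic}(b). The lemma follows with
\[
\delta_N=C\inf_{\Lambda\ge1}\big(\Lambda^{-1}+(q(\Lambda)N)^{-1/2}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chain} (ii)]
By \eqref{e:means} there is a constant $m_*$, depending only on $(a_{ij})$ and $(\sigma_i)$, such that $\limsup\av M<m_*$. Choose $N_0$ so that $\gamma\delta_Nm_*\le\tilde\kappa/4$ for $N\ge N_0$. Fix a landscape with $N\ge N_0$.

Let $P_k=p\cdot\BY_k$. By \eqref{e:p} and \eqref{e:Y},
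\begin{equation}\label{e:P}
dP_k=(\tilde\kappa-\gamma X_{nk}+p\cdot\BJ_k)\,dt+p\cdot d\BE_k .
\end{equation}
Put $\Delta(t)=\bar P(t+1)-\bar P(t)$. By \eqref{e:log},
\begin{equation}\label{e:Delta}
\limsup_{T\to\infty}\frac1T\int_0^T\E\Delta(t)\,dt\le0 .
\end{equation}
We bound $\Delta(t)$ from below in two ways, depending on whether $M(t)$ exceeds a level $K$.

On $\{M(t)\le K\}$ we average \eqref{e:P} over $k$ and use $p\cdot D\ge0$. With the Cauchy-Schwarz inequality and Lemma~\ref{l:basic}(b), this gives, for any $\eps>0$,
\begin{equation}\label{e:small}
\E\big[\1_{\{M(t)\le K\}}\Delta(t)\big]\ge\tilde\kappa\,\PP\{M(t)\le K\}-\gamma\eps-CK\int_t^{t+1}\PP\{\bar X_n(s)>\eps\}^{1/2}ds .
\end{equation}

On $\{M(t)>K\}$ we use \eqref{e:P} only in the patch with the least integrated biomass. Since $J_{ik}\ge-d_i$ and $X_{nk}\le M_k$, we have, pathwise,
\[
\Delta(t)\ge-\gamma\min_k\int_t^{t+1}M_k\,ds-\rho(t),
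\]
where
\[
\rho(t)=\sum_ip_id_i+\max_k\big|p\cdot(\BE_k(t+1)-\BE_k(t))\big|+\max_k|P_k-\bar P|(t)+\max_k|P_k-\bar P|(t+1).
\]
By \eqref{e:ratio} and \eqref{e:means}, the time average of $\E\rho(t)^2$ has upper limit at most a constant $C_w$. This constant depends on the landscape but not on $K$. The Markov property and Lemma~\ref{l:refuge} give
\begin{equation}\label{e:large}
\E\big[\1_{\{M(t)>K\}}\Delta(t)\big]\ge-\gamma\delta_N\E M(t)-\big(\PP\{M(t)>K\}\,\E\rho(t)^2\big)^{1/2}.
\end{equation}

Add \eqref{e:small} and \eqref{e:large} and average over $t\in[0,T]$. Using \eqref{e:Delta} and $\limsup\Pi_T\{M>K\}\le m_*/K$, we find
\begin{equation}\label{e:main}
CK\liminf_{T\to\infty}\Pi_T\{\bar x_n>\eps\}^{1/2}\ge\tilde\kappa\Big(1-\frac{m_*}K\Big)-\gamma\eps-\gamma\delta_Nm_*-\Big(\frac{C_wm_*}K\Big)^{1/2}.
\end{equation}
For $K$ large and $\eps$ small, the right side is at least $\tilde\kappa/2$. Every limit point of $\Pi_T$ therefore charges $\{\bar x_n\ge\eps\}$. Lemma~\ref{l:basic}(c) finishes the proof.
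\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chain} (iii)]
Keep $H$ and $x^*$ as they were for $a_{11}=0$. The new term only lowers the drift of each $M_k$. Hence Lemma~\ref{l:basic} (with $q>0$ in (b)) and Lemma~\ref{l:refuge} hold with the same constants.

The new term adds at most $a_{11}(x_1^*)^2/4$ to $\Lom H$. In \eqref{e:avY} it replaces $A_{11}=0$ by $-a_{11}$, and the matrix remains invertible for small $a_{11}$. The bounds \eqref{e:means} therefore change by $O(a_{11})$. In particular, the same $m_*$ works for small $a_{11}$, and $C_w$ stays bounded.

Finally, the drift in \eqref{e:P} acquires the term $-a_{11}X_{1k}$. This lowers the right side of \eqref{e:main} by $O(a_{11})$. So \eqref{e:main} gives persistence and the uniform bound in the setting of (ii).

If $N=1$, the measure $\pi_{a_{11}}$ exists for small $a_{11}$ by the main theorem of \cite{HN18a}. Its mean is bounded as $a_{11}\downarrow0$, by the modified \eqref{e:means}. Every weak limit is invariant for $a_{11}=0$ and has a finite mean. By the proof of (i), it equals $\delta_0$.
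\end{proof}

For weak noise we compare two effects. The noise raises $H$ at a rate of order $\eps^2$. The next proof shows that it also forces a loss of order $\eps$ times the biomass during an outbreak.

\begin{lm}\label{l:mass}
Let $N\ge2$, and let the noise be $\eps\BE$ with $0<\eps\le1$. There is a constant $C$, independent of $\eps$, $K$ and $\bx\in\OO$, such that
\[
\limsup_{T\to\infty}\av{M\1_{\{M>K\}}}\le C\big(\eps+K^{-1/2}\big).
\]
\end{lm}

\begin{proof}
Let $\psi\in C^1[0,1]$ vanish at both endpoints. Subtract from \eqref{e:Y} its average over the patches, and integrate against $\psi$:
\[
A\int_0^1\psi\,(\BX_k-\bar\BX)\,dt=-\int_0^1\psi'(\BY_k-\bar\BY)\,dt-\int_0^1\psi\,(\BJ_k-D)\,dt-\eps\int_0^1\psi\,d(\BE_k-\bar\BE).
\]
Since $A$ is invertible, \eqref{e:ratio} yields
\begin{equation}\label{e:weak}
\Big|\int_0^1\psi\,(\BX_k-\bar\BX)\,dt\Big|\le C_\psi\int_0^1\big(|D|+|D|^{1/2}\big)dt+\eps\,\Xi_\psi .
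\end{equation}
Here $\Xi_\psi$ depends only on the increments of $\BE$ over $[0,1]$, and $\E\Xi_\psi^2<\infty$.

The drift of $M_k-M$ is a fixed linear combination of the differences $X_{il}-\bar X_i$. Its martingale part is
\[
dU_k=\eps\Big(\BX_k\cdot d\BE_k-\frac1N\sum_l\BX_l\cdot d\BE_l\Big).
\]
Let $\phi(t)=t^2(1-t)^2$ and $V_k=\int_0^1\phi\,dU_k$. Integrating by parts, we can write $V_k$ as a linear combination of integrals $\int_0^1\psi\,(X_{il}-\bar X_i)\,dt$ with $\psi\in\{\phi,\phi'\}$. By \eqref{e:weak}, the vector $V=(V_k)_k$ satisfies
\begin{equation}\label{e:Vup}
|V|\le C\int_0^1\big(|D|+|D|^{1/2}\big)dt+\eps\,\Xi,\qquad\E\Xi^2\le C .
\end{equation}

On the other hand, $N\ge2$ and $\Sigma$ is positive definite, so $\sum_kd\langle U_k\rangle\ge c\eps^2M^2dt$. Lemma~\ref{l:basic}(b), with $q=-2$ and $q=4$, gives
\[
\E_\bx|V|^2\ge c\eps^2M(\bx)^2,\qquad\E_\bx|V|^4\le C\eps^4M(\bx)^4 .
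\]
By H\"older's inequality,
\begin{equation}\label{e:Vlow}
\E_\bx|V|\ge(\E_\bx|V|^2)^{3/2}(\E_\bx|V|^4)^{-1/2}\ge c\eps M(\bx).
\end{equation}

Apply \eqref{e:Vup} and \eqref{e:Vlow} on $[t,t+1]$, conditionally on $\BX(t)$. Multiply by $\1_{\{M(t)>K\}}$, take expectations, and average over $t$. By \eqref{e:means}, $\limsup\av{|D|}\le C\eps^2$ and $\limsup\Pi_T\{M>K\}\le C/K$. The Cauchy-Schwarz inequality now gives
\[
c\eps\limsup_{T\to\infty}\av{M\1_{\{M>K\}}}\le C\eps^2+C\eps K^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:web}]
Suppose that persistence fails along a sequence $\eps_j\to0$. Let $\mu_j$ be a limit point of $\Pi_T$ for the noise $\eps_j\BE$. By Lemma~\ref{l:basic}(c), $\mu_j$ is carried by the closed set where some species is absent from all patches. The means of the $\mu_j$ are bounded, so along a subsequence $\mu_j\to\mu$ weakly. The measure $\mu$ is carried by the same closed set. It is invariant for \eqref{e:stoc} with no noise.

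Let $\chi_K$ be a continuous cutoff, equal to $1$ on $[0,K]$ and to $0$ on $[2K,\infty)$. By \eqref{e:means} and Lemma~\ref{l:mass},
\[
\Big|\int\bar\bx\,\chi_K(M)\,d\mu_j-x^*\Big|\le C\big(\eps_j+K^{-1/2}\big).
\]
Letting $j\to\infty$ and then $K\to\infty$, we obtain $\int\bar\bx\,d\mu=x^*$.

The bounded continuous function $\sum_{i,k,l}w_{kl}(x_{ik}-x_{il})^2/(1+x_{ik}+x_{il})^2$ is at most $C|D|$ on $\OO$. Its integral with respect to $\mu_j$ is therefore $O(\eps_j^2)$. Hence $\mu$ is carried by the states in which all patches agree. We may thus view $\mu$ as an invariant probability measure of \eqref{e:det} on $\partial\R^n_+$, with mean $x^*$.

Almost every ergodic component of $\mu$ has a finite mean $m$ and is carried by one $\Omega_S$ with $S\neq\{1,\dots,n\}$. By Lemma~\ref{l:zero}, $r_i+(Am)_i=0$ for $i\in S$, so $m$ is a boundary equilibrium. A barycenter in $\R^n$ lies in the convex hull of any set that carries the measure. Therefore $x^*$ is a convex combination of boundary equilibria, contrary to the assumption.

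It remains to estimate the mean of the invariant measure $\pi$. By \eqref{e:means} and Fatou's lemma, $M$ and $D$ are $\pi$-integrable and $\int D\,d\pi=O(\eps^2)$. Lemma~\ref{l:zero} gives $\tilde r+A\int\bar\bx\,d\pi+\int D\,d\pi=0$. Hence $\int\bar\bx\,d\pi=x^*+O(\eps^2)$.
\end{proof}

\section{Outbreaks}\label{s:out}

In this section $n=2$ and $\tilde r_1>0$. We write $a=a_{10}$, $b=a_{20}$, $u_k=X_{1k}$ and $v_k=X_{2k}$. For $y\in\R^N$ put $y^\vee=\max_ky_k$ and $y^\wedge=\min_ky_k$.

Let $\Phi_1(t,s)$ and $\Phi_2(t,s)$ be the fundamental matrices of the two equations \eqref{e:lin}. Their entries are positive for $t>s$. After the noise is removed as in Lemma~\ref{l:basic}, the comparison principle for cooperative linear equations gives
\begin{equation}\label{e:comp}
\begin{gathered}
e^{-\int_s^tv^\vee}\Phi_1(t,s)u(s)\le u(t)\le e^{-\int_s^tv^\wedge}\Phi_1(t,s)u(s),\\
\Phi_2(t,s)v(s)\le v(t)\le e^{\int_s^tu^\vee}\Phi_2(t,s)v(s).
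\end{gathered}
\end{equation}
By the Furstenberg-Kesten theorem \cite{FK60} (see also \cite{ERSS13}) and the positivity of $\Phi_i(1,0)$, almost surely
\begin{equation}\label{e:FK}
\ln\overline{\Phi_1(t,0)y}=\lambda_1t+o(t),\qquad\ln\overline{\Phi_2(t,0)y}=-\lambda_2t+o(t),
\end{equation}
uniformly over $y\ge0$ with $\bar y=1$. Apply It\^o's formula to the average of the logarithms and to the logarithm of the average. This gives
\begin{equation}\label{e:lam}
\tilde r_1\le\lambda_1\le a-s_*/2,\qquad\lambda_2\ge b,
\end{equation}
where $s_*>0$ is the minimum of $\Var\sum_kq_kE_{1k}(1)$ over probability vectors $q$. We also note that
\begin{equation}\label{e:decay}
\E\,\overline{\Phi_2(t,s)y}=e^{-b(t-s)}\bar y .
\end{equation}

\begin{lm}\label{l:z}
Equation \eqref{e:z} has a unique invariant probability measure $\nu$ on $(0,\infty)^N$. Its moments are bounded in terms of $a$, $\sigma_1$ and $N$, and
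\[
\int z^\vee d\nu=\lambda_1,\qquad\int\bar zz^\vee d\nu=a\int\bar z\,d\nu .
\]
Let $Z$ have the law $\lambda_1^{-1}z^\vee\nu(dz)$, and put $\Theta(t)=1+\int_0^t\tilde u^\vee ds$. Let $T_h$ be random times such that $\Theta(T_h)/h\to1$ in probability as $h\to\infty$. Then $\tilde u(T_h)/h\to Z$ in law. Here $\tilde u(0)$ may vary with $h$ in a compact subset of $\R_+^N\setminus\{0\}$.
\end{lm}

\begin{proof}
The process $z=\tilde u/\Theta$ solves \eqref{e:z}. Let $D^0(z)$ be the expression \eqref{e:D} for the vector $z$, with dispersal rate $1$. For $W=\bar z-\overline{\ln z}$ we have
\[
\Lom W=\bar z(a-z^\vee)-\tilde r_1+z^\vee-d_1D^0(z).
\]
This is at most $-\tilde r_1/2$ outside a compact subset of $(0,\infty)^N$. So $\nu$ exists and is unique by (F1) and (F2).

The moment bounds follow from $\Lom\bar z^q\le q\bar z^q\big(a+(q-1)\sigma_1^2/2-\bar z\big)$ for $q\ge1$. The second identity follows from $\Lom\bar z=\bar z(a-z^\vee)$. For the first identity, note that $\ln\Theta(t)=\int_0^tz^\vee ds$. Compare the ergodic theorem with \eqref{e:FK} along the times at which $z$ returns to a compact set.

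Now make the Lamperti time change \cite{L72}, defined by $\hat z(\ln\Theta(t))=z(t)$. The process $\hat z$ is a nonexplosive diffusion with generator $\Lom/z^\vee$ and invariant probability measure $\lambda_1^{-1}z^\vee\nu$. For the initial points considered, the laws of $\hat z(1)$ are tight in $(0,\infty)^N$. By (F2), $\hat z(s)\to Z$ in law uniformly over these points. By the Markov property, the processes $\hat z(s+\cdot)$ are then tight in $C[-1,1]$ as $s\to\infty$. Hence $\hat z(\ln\Theta(T_h))-\hat z(\ln h)\to0$ in probability, which proves the claim.
\end{proof}

Take $Z$ independent of the noise, and define the \emph{outbreak multiplier}
\[
\xi=\frac{\lambda_2}{\lambda_1}\int_0^\infty\big(\Phi_2(t,0)Z\big)^\wedge dt .
\]
Then $\xi>0$ almost surely, and $\E\xi=R$. This mean is finite by \eqref{e:decay}.

For a constant $K\ge2$, let $\K=\{\bx\in\OO:M(\bx)\le K\}$. On $\K$ define
\[
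\ell(\bx)=\ln\frac K{\bar v}+\frac{\lambda_2}{\lambda_1}\ln\frac K{\bar u}\ge0 .
\]
To leading order, $\ell$ is the value that $-\ln\bar v$ will have when the prey next becomes abundant. We have $\ell\le C(1+H)$.

\begin{lm}\label{l:return}
One can choose $K$ so that the following holds.
\begin{itemize}
\item[(a)] The hitting time $\varsigma$ of $\K$ satisfies $\E_\bx\varsigma+\E_\bx\ell(\BX(\varsigma))\le C(1+H(\bx))$ for $\bx\in\OO$.
\item[(b)] $\E_\bx H(\BX(1))^2\le C(1+\ell(\bx))^2$ for $\bx\in\K$.
\end{itemize}
\end{lm}

\begin{proof}
Let $K\geq 2$ be at least twice the constant in \eqref{e:intM}, and apply that inequality to $\varsigma\wedge t$. Since $M>K$ before $\varsigma$, we get $\E_\bx(\varsigma\wedge t)\le1+H(\bx)$. Now (a) follows from \eqref{e:energy} and Fatou's lemma.

The entries of $\Phi_i(1,0)$ are at least $\exp(-C-C\sup_{[0,1]}|\BE|)$. By \eqref{e:comp}, each $-\ln X_{ik}(1)$ is at most $C\big(1+\ell(\bx)+\sup_{[0,1]}(M+|\BE|)\big)$. Together with Lemma~\ref{l:basic}(b), this proves (b).
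\end{proof}

\begin{prop}\label{p:cycle}
For $\bx\in\K$ with $h=\ell(\bx)$ large, there is a stopping time $\tau\ge1$ with $\BX(\tau)\in\K$ that has the following properties as $h\to\infty$, uniformly in $\bx$.
\begin{itemize}
\item[(a)] $\ell(\BX(\tau))/h\to\xi$ and $-\ln\bar u(\tau)/h\to\lambda_1\xi/\lambda_2$ in law.
\item[(b)] The probability that $\BX$ visits a given compact subset of $\OO$ during $[0,\tau]$ tends to $0$.
\item[(c)] $\E_\bx\tau\le Ch$ and $\E_\bx\ell(\BX(\tau))/h\to R$.
\end{itemize}
\end{prop}

\begin{proof}
We argue along an arbitrary sequence of initial points with $h\to\infty$. We write w.h.p. for ``with probability tending to one'', and $o_P$, $O_P$ for orders in probability.

\smallskip
\emph{Step 1: the richest and the safest patch.} W.h.p. the following two bounds hold on $[0,h^{3/2}]$:
\[
M\le h^2,\qquad|\BE(t)-\BE(s)|\le h^{-1/5}\quad\text{whenever }|t-s|\le h^{-1/2}.
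\]
The second is a Gaussian estimate. For the first, use Lemma~\ref{l:basic}(b) on $[0,1]$. On $[1,h^{3/2}]$, use Lemma~\ref{l:return}(b) and the maximal inequality for the nonnegative supermartingale $H(\BX(t))+\beta(h^{3/2}-t)$. In Steps 1--4, pathwise estimates are made on this event.

For $0\le t-s\le h^{-1/2}$, the matrix $\Phi_i(t,s)$ differs from the identity by $o(1)$. If $s=t-h^{-3}$, all its entries are at least $ch^{-3N}$, and the exponential factors in \eqref{e:comp} are $1+o(1)$. Hence, for $1\le t\le h^{3/2}$ and all $k$,
\begin{equation}\label{e:harnack}
\ln u_k(t)=\ln\bar u(t)+O(\ln h),\qquad\ln v_k(t)=\ln\bar v(t)+O(\ln h).
\end{equation}

Let $1\le s\le t\le h^{3/2}$ with $t-s\le\ln^2h$. Partition $[s,t]$ into at most $1+h^{1/2}\ln^2h$ intervals $I$ of length at most $h^{-1/2}$. By \eqref{e:Y}, the increment of $\ln v_k$ over $I$ is at least $\int_Iu_k-O(1)$. The increment of $\ln u_k$ is at least $-\int_Iv_k-O(1)$. By \eqref{e:harnack} we may choose the best $k$ on each interval, at a cost of $O(\ln h)$ per interval. Bounds in the opposite direction come from \eqref{e:comp}. We obtain
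\begin{align}
\sum_I\max_k\int_Iu_k-O(h^{2/3})&\le\ln\frac{\bar v(t)}{\bar v(s)}\le\int_s^tu^\vee+O(h^{2/3}),\label{e:rich}\\
\int_s^tv^\wedge-O(h^{2/3})&\le\ln\frac{\bar u(s)}{\bar u(t)}\le\sum_I\min_k\int_Iv_k+O(h^{2/3}).\label{e:safe}
\end{align}
If $y\ge0$ solves either equation in \eqref{e:lin}, its oscillation on $I$ is $o(y^\vee)$. Therefore
\begin{equation}\label{e:osc}
\sum_I\max_k\int_Iy_k=(1+o(1))\int_s^ty^\vee,\qquad\sum_I\min_k\int_Iy_k=\int_s^ty^\wedge+o\Big(\int_s^ty^\vee\Big).
\end{equation}

\smallskip
\emph{Step 2: recovery of the prey.} Let $T_0=\inf\{t\ge1:\bar u(t)\ge1\}$. We claim that
\begin{equation}\label{e:T0}
\ln\bar v(T_0)=-h+o_P(h),
\end{equation}
and that w.h.p. $T_0\le2h/\lambda_2$ and $\min(\bar u,\bar v)\le1/h$ on $[0,T_0]$.

Put $t_*=\lambda_1^{-1}\ln(K/\bar u(0))\in[0,h/\lambda_2]$. Then $\ln\bar v(0)=\ln K-h+\lambda_2t_*$. Fix a small $\eta>0$ and put $t_\pm=t_*\pm\eta h$. By \eqref{e:comp} and \eqref{e:FK}, uniformly for $0\le t\le t_+$,
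\begin{align*}
-\int_0^tv^\vee-o_P(h)&\le\ln\bar u(t)-\lambda_1(t-t_*)\le o_P(h),\\
-o_P(h)&\le\ln\bar v(t)+h+\lambda_2(t-t_*)\le\int_0^tu^\vee+o_P(h).
\end{align*}
If $t_->0$, then w.h.p. $\bar u\le e^{-\lambda_1\eta h/2}$ on $[0,t_-]$. In that case $T_0>t_-$, and $\int_0^{t_-}v^\vee=O_P(1)$ by \eqref{e:comp} and \eqref{e:decay}.

For $\max(t_-,0)\le t\le\min(T_0,t_+)$ we have $\int_0^tu^\vee\le2N\eta h+O_P(1)$. Hence w.h.p. $|\ln\bar v(t)+h|\le C\eta h$ for these $t$. It follows that $\int_0^{\min(T_0,t_+)}v^\vee=O_P(1)$. If $T_0\ge t_+$, the lower bound on $\bar u$ would give $\bar u(t_+)>1$ w.h.p., which is impossible. So $T_0<t_+$ w.h.p. Since $\eta$ is arbitrary, the claims follow.

Either $\bar u(T_0)=1$ or $T_0=1$. Therefore the vectors $u(T_0)$ are tight in $\R_+^N\setminus\{0\}$.

\smallskip
\emph{Step 3: the outbreak.} Define
\[
S=\inf\{t\ge T_0:\bar v(t)\ge1/h\},\qquad\tilde u(t)=\Phi_1(t,T_0)u(T_0),\qquad\Theta(t)=1+\int_{T_0}^t\tilde u^\vee .
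\]
For $T_0\le t\le\min(S,T_0+\ln^2h)$, inequality \eqref{e:comp} gives $u(t)=(1+o(1))\tilde u(t)$ componentwise. By \eqref{e:rich}, \eqref{e:osc} and \eqref{e:T0}, uniformly for these $t$,
\[
\ln\bar v(t)=-h+(1+o(1))\Theta(t)+o_P(h).
\]
By \eqref{e:FK}, $\Theta(T_0+\ln^2h)\ge2h$ w.h.p. Hence $S<T_0+\ln^2h$ w.h.p., and $\Theta(S)/h\to1$ in probability. The strong Markov property at $T_0$ and Lemma~\ref{l:z} show that $u(S)/h\to Z$ in law.

\smallskip
\emph{Step 4: the crash.} Let $\tau_0=S+\ln^2h$. Since $\bar v(S)=1/h$ and $\bar v(\tau_0)\le h^2$, inequality \eqref{e:rich} gives
\begin{equation}\label{e:noprey}
\int_S^{\tau_0}\bar u\,dt=O(h^{2/3}).
\end{equation}
The vector $m=u+v$ solves the second equation in \eqref{e:lin} with the additional forcing
\[
\big((a+b)u_k+(d_1-d_2)(Lu)_k\big)dt+u_k\,(dE_{1k}-dE_{2k}).
\]
Put $\tilde v(t)=\Phi_2(t,S)m(S)$. The noise after $S$ is independent of $m(S)$, and $m(S)/h\to Z$ in law. Therefore $\tilde v(S+\cdot)/h$ converges in law to $\Phi_2(\cdot,0)Z$. By \eqref{e:decay}, this convergence also holds in $L^1(0,\infty)$.

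On $[S,S+1]$, stop the process when $M$ reaches $h^{9/8}$ or $\int_S^t\bar u$ reaches $h^{3/4}$. W.h.p. neither happens, by Lemma~\ref{l:basic}(b) and \eqref{e:noprey}. The stopped forcing has a drift of total variation $O(h^{3/4})$ and a quadratic variation of order $O(h^{15/8})$. Doob's and Gronwall's inequalities give
\[
\sup_{[S,S+1]}|m-\tilde v|=o_P(h).
\]
In particular, $M\ge\sqrt h$ on $[S,S+1]$ w.h.p. By \eqref{e:noprey}, also $\int_S^{S+1}|v-\tilde v|=o_P(h)$.

Thus $h^{-1}\int_S^{S+1}v^\wedge$ converges in law to a positive variable. By \eqref{e:safe}, w.h.p. $\bar u\le e^{-\sqrt h}$ on $[S+1,\tau_0]$. On this interval, \eqref{e:comp} now gives
\[
v(t)=(1+o(1))\Phi_2(t,S+1)v(S+1),\qquad\text{where }v(S+1)=\tilde v(S+1)+o_P(h).
\]
Using \eqref{e:decay}, we conclude that
\[
\int_S^{\tau_0}|v-\tilde v|=o_P(h),\qquad\int_{\tau_0}^\infty\tilde v^\vee=o_P(1),\qquad\bar v(\tau_0)=o_P(1).
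\]
So $\BX(\tau_0)\in\K$ w.h.p. Finally, \eqref{e:rich}, \eqref{e:safe} and \eqref{e:osc} yield
\[
\ln\bar v(\tau_0)=o_P(h),\qquad-\ln\bar u(\tau_0)=\int_S^\infty\tilde v^\wedge dt+o_P(h).
\]
This proves (a) with $\tau_0$ in place of $\tau$. It also proves (b), because w.h.p. at each time in $[0,\tau_0]$ either $\min(\bar u,\bar v)\le1/h$ or $M\ge\sqrt h$.

\smallskip
\emph{Step 5: uniform integrability.} Steps 2--4 show that there is a constant $C_1$ such that w.h.p. $\tau_0<C_1h$ and $\int_1^{\tau_0}\bar u<C_1h$. Let
\[
\tau_1=\min\Big(\tau_0,\ C_1h,\ \inf\Big\{t\ge1:\int_1^t\bar u\ge C_1h\Big\}\Big).
\]
Let $\tau$ be the first time $t\ge\tau_1$ with $\BX(t)\in\K$. Then $\tau=\tau_1=\tau_0$ w.h.p., so (a) and (b) hold for $\tau$.

By \eqref{e:M}, $dM=(-bM+(a+b)\bar u)\,dt+dU$, where $U$ is a martingale with $d\langle U\rangle\le\sigma^2M^2dt$ and $\sigma=\max_i\sigma_i$. Fix $q\in(1,2)$ with $(q-1)\sigma^2<2b$. Then
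\[
dM^q\le\big(-cM^q+CM^{q-1}\bar u\big)dt+qM^{q-1}dU .
\]
Put $M_*=\sup_{[1,\tau_1]}M$ and $\mathcal I=\int_1^{\tau_1}M^qdt$. These have finite moments by Lemma~\ref{l:basic}(b). Taking expectations, and then using the Burkholder-Davis-Gundy inequality, we get
\[
\E\mathcal I\le C\big(1+h\,\E M_*^{q-1}\big),\qquad\E M_*^q\le C\big(1+h\,\E M_*^{q-1}\big)+C\,\E(M_*^q\mathcal I)^{1/2}.
\]
Young's inequality gives $\E M_*^q+\E\mathcal I\le Ch^q$.

The martingale part of $H(\BX)$ on $[1,\tau_1]$ has quadratic variation at most $C(h+M_*^{2-q}\mathcal I)$. By H\"older's inequality,
\[
\E(M_*^{2-q}\mathcal I)^{q/2}\le(\E M_*^q)^{1-q/2}(\E\mathcal I)^{q/2}\le Ch^q .
\]
Together with \eqref{e:LH} and Lemma~\ref{l:return}(b), this gives $\E H(\BX(\tau_1))^q\le Ch^q$.

Lemma~\ref{l:return}(a) now yields $\E\tau\le Ch$. It also shows that the event $\{\tau>\tau_1\}$ contributes at most
\[
C\,\E\big[(1+H(\BX(\tau_1)))\1_{\{\tau>\tau_1\}}\big]=o(h)
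\]
to $\E\ell(\BX(\tau))$. On the complementary event, $\ell(\BX(\tau))/h\le C(1+H(\BX(\tau_1)))/h$, which is bounded in $L^q$. So (c) follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp} (i)]
We use Foster's argument. Choose $\rho\in(R,1)$. By Proposition~\ref{p:cycle} there is $h_0$ such that
\[
\E_\bx\ell(\BX(\tau))\le\rho\,\ell(\bx),\qquad\E_\bx\tau\le C\ell(\bx)
\]
whenever $\bx\in\K$ and $\ell(\bx)>h_0$. Iterate these bounds and sum the geometric series. We find that $\K_0=\{\bx\in\K:\ell(\bx)\le h_0\}$ is reached from $\bx\in\K$ in mean time at most $C\ell(\bx)$.

By Lemma~\ref{l:return}, the first return to $\K_0$ after time $1$ therefore has a mean that is bounded over $\bx\in\K_0$. So the expected number of these returns in $[0,T]$ is at least $cT$ for large $T$.

On the closure of $\K_0$, both $\bar u$ and $\bar v$ lie in a compact subinterval of $(0,\infty)$. By Lemma~\ref{l:basic}(a), there is a compact subset of $\{\bar u>0,\ \bar v>0\}$ in which the process spends an expected time at least $c$ during the unit interval after each return. Every limit point of $\Pi_T$ charges this set. Lemma~\ref{l:basic}(c) applies.
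\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp} (ii)]
Let $f(\bx)$ be the mean hitting time of a fixed closed ball in $\OO$. Put
\[
g=\inf\{f(\bx)/\ell(\bx):\bx\in\K,\ \ell(\bx)\ge h_0\}.
\]
We first show that $g>0$ for large $h_0$. By Proposition~\ref{p:cycle}(a) and (b), with probability at least $1/2$ the ball is not hit before $\tau$ and $\bar u(\tau)\le e^{-c\ell(\bx)}$. By \eqref{e:comp} and \eqref{e:FK}, the prey then needs w.h.p. a time at least $c\ell(\bx)/(2\lambda_1)$ to recover.

Choose $j$ with $R^j>3$. Run $j$ successive cycles of Proposition~\ref{p:cycle}, and let $\ell_j$ be the value of $\ell$ at the end. As $\ell(\bx)\to\infty$, the ratio $\ell_j/\ell(\bx)$ converges in law to a product $\xi_1\cdots\xi_j$ of independent copies of $\xi$. W.h.p. the ball is not hit during these cycles. Moreover,
\[
\E\big[\xi_1\cdots\xi_j\,\1_{\{\xi_1\cdots\xi_j>1\}}\big]\ge R^j-1>2 .
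\]
By Fatou's lemma, for large $h_0$ and $\ell(\bx)\ge h_0$,
\[
\E_\bx\big[\ell_j;\ \ell_j>\ell(\bx)\text{ and the ball has not been hit}\big]\ge2\ell(\bx).
\]
The strong Markov property gives $f(\bx)\ge2g\,\ell(\bx)$. Thus $g\ge2g$, and so $g=\infty$. By (F2), there is no invariant probability measure on $\OO$.

By \eqref{e:FK}, there is also none under which exactly one species is present. Hence every limit point of $\Pi_T$ equals $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp} (iii)]
Let $\alpha=\max_{i,k,l}\Var(E_{ik}(1)-E_{il}(1))$. In both limits under consideration, $\alpha/\min(d_1,d_2)\to0$. In both, $s_*$ stays bounded away from zero, since it is fixed in the first and at least $\sigma_1^2-\alpha/2$ in the second.

Put $G(y)=\ln\bar y-\overline{\ln y}\ge0$. This function is scale invariant, and $G(y)\to0$ implies $y^\wedge/y^\vee\to1$. By Hoeffding's lemma and \eqref{e:ratio}, $G\le CD^0$. For the $i$th equation in \eqref{e:lin}, with $q_k=y_k/\sum_ly_l$, It\^o's formula gives
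\[
\Lom G=\frac14\sum_{k,l}q_kq_l\Var\big(E_{ik}(1)-E_{il}(1)\big)-d_iD^0\le\frac\alpha4-cd_iG .
\]
Since $G(z)=G(\tilde u)$, it follows that $\int G\,d\nu\le C\alpha/d_1$. Let $\tilde v(0)=z$ have the law $\nu$ and be independent of the noise. The same inequality gives $\E G(\tilde v(t))\le C\alpha/d_1+C\alpha/d_2$.

Thus $z^\wedge/z^\vee\to1$ and $\tilde v^\wedge(t)/\tilde v^\vee(t)\to1$ in probability. The moments of $z$ and of $\tilde v(t)$ remain bounded. By \eqref{e:decay} and Lemma~\ref{l:z}, for each fixed $t$,
\[
\E\big[z^\vee\tilde v^\wedge(t)\big]=e^{-bt}\int\bar zz^\vee d\nu+o(1)=ae^{-bt}\int\bar z\,d\nu+o(1)=a\lambda_1e^{-bt}+o(1).
\]
Insert this in \eqref{e:R}, and use Fatou's lemma and \eqref{e:lam}. We obtain
\[
\liminf R\ge\liminf\frac a{\lambda_1}\ge\liminf\frac a{a-s_*/2}>1 .\qedhere
\]
\end{proof}

\section{Discussion}

We have shown that a food chain can be regulated without any self-limitation. Neither noise nor dispersal achieves this alone. Without noise, identical patches that start in the same state stay on a neutral orbit of \eqref{e:det}. Without dispersal, each patch collapses. The two together produce a unique stationary state that attracts every positive initial distribution.

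The role of the environment differs from that in the self-limited chain of \cite{HN18a}. There, only the variances $\sigma_i^2$ enter the criterion, and noise always works against persistence. Here the correlations between patches decide the outcome. By Theorems~\ref{t:web} and~\ref{t:sharp}, weak asynchronous noise makes a predator and its prey persist on two patches. Noise with the same variances makes them collapse if it is nearly synchronous. Connecting the patches too well has the same effect.

The results have limits. For $n\ge4$ we give sufficient conditions for persistence, and not the exact threshold. For $n=2$ the case $R=1$ is left open. The convex hull condition of Theorem~\ref{t:web} is a real restriction: it can fail for two prey and two generalist predators. We have also assumed nondegenerate noise and continuous densities, so demographic extinction during the troughs is not modelled.

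Collapse means that the process is not positive recurrent, but it need not be transient. Proposition~\ref{p:cycle} suggests that $\ln\ell$ behaves like a random walk with steps $\ln\xi$. This leads to the following statement, which we have not proved.

\begin{conj}
Let $n=2$, $\tilde r_1>0$ and $R>1$. Then $\BX$ is null recurrent in $\OO$ if $\E\ln\xi<0$, and transient if $\E\ln\xi>0$.
\end{conj}

\subsubsection{Future work}
The analogue of $R$ for longer chains should describe a packet of biomass that climbs the chain one level at a time. Since $N_0$ does not depend on the geometry, it is natural to look for stationary states on infinite lattices. It would also be interesting to know how much local instability, such as that caused by a saturating functional response, can be offset by the refuges of Lemma~\ref{l:refuge}.

\end{document}
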